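\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\inv}{^{-1}}
\newcommand{\pos}[1]{\xrightarrow{\ #1\ }}

\begin{document}
\title[Closure relations in $(G/P)_{\ge0}$]
{A short proof of the closure relations for totally nonnegative cells in $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rietsch determined the closures of the cells in the totally nonnegative part of
a partial flag variety $G/P$. We give a short proof of her theorem which starts
from Lusztig's description of the totally nonnegative unipotent semigroup. It
uses neither the Marsh--Rietsch parametrization nor the cell decomposition
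theorem. The main tool is an operation which makes one totally nonnegative flag
out of two, keeping the opposite Bruhat cell of the first and the Bruhat cell of
the second.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a semisimple algebraic group split over $\R$. Lusztig
\cite{Lus94,Lus98} attached to each flag variety $G/P$ a closed subset
$(G/P)_{\ge0}$ of its real points, the totally nonnegative part, and divided it
into finitely many pieces. For $G/B$ the piece $\cR^{>0}_{v,w}$ consists of the
totally nonnegative flags in the opposite Bruhat cell of $v$ and the Bruhat cell
of $w$. Rietsch proved that the pieces are cells \cite{Rie99}, and later found
their closures \cite[Theorems~4.1 and~6.1]{Rie06}. The closure of
$\cR^{>0}_{v,w}$ is the union of the $\cR^{>0}_{v',w'}$ with
$v\le v'\le w'\le w$, and there is a similar rule for every $G/P$.

The proof in \cite{Rie06} depends on the parametrization of all the cells by
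Marsh and Rietsch \cite[Theorem~11.3]{MR}. A second proof is due to Bao and He
\cite{BH}, who also treat Kac--Moody groups and prove that the closures are
balls. They split each $\cR^{>0}_{v,w}$ as a product
$\cR^{>0}_{v,z}\times\cR^{>0}_{z,w}$, for $v\le z\le w$. This requires every such
cell to lie in the translate $\Omega_z$ of the big cell, which again comes from
the parametrization; see the account in \cite[\S1.4]{HX}. For twisted flag
varieties, He and Xie \cite{HX} construct the parametrization and the product
structure together by induction. Each of these arguments involves a detailed
knowledge of all the cells.

In this paper we prove Rietsch's theorem, for $G/B$ in Theorem~\ref{t:B} and for
$G/P$ in Theorem~\ref{t:P}, without such knowledge. We never use that a general
piece is a cell, or even that it is connected or nonempty. The only results on
total positivity which we assume are the properties of Lusztig's sets $U^-(w)$
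stated at the start of Section~\ref{s:U}.

The problem is to move a flag $B\in\cR^{>0}_{v,z}$ slightly, into the Bruhat cell
of a given $w\ge z$, keeping both $v$ and total nonnegativity. For $v=1$ this is
easy. To pass to any $v$ we use a continuous operation $(B,C)\mapsto B*C$ on
$\Omega_z$, whose value lies in the opposite Bruhat cell of $B$ and the Bruhat
cell of $C$. It preserves the totally positive flags because they form a connected
component of the open stratum and $B*B=B$. By continuity it preserves the totally
nonnegative flags, in all strata at once. This is Lemma~\ref{l:star}.

The operation is a form of the product decomposition of $\Omega_z$ which goes
back to Kazhdan and Lusztig \cite{KL}, see also \cite{KWY}, and which was applied
to total positivity in \cite{FS,GKL,BH}. The work closest to ours is \cite{BH}.
Lemmas~\ref{l:chart} and~\ref{l:star} could be deduced from its Theorem~A, and
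the idea of following a connected component through the product decomposition is
in \cite[\S3.4]{BH}. Our observation is that this needs to be done for the open
cell only, where it takes one identity in $SL_2$, and that all the closure
relations then follow directly. From \cite{Rie06} we keep the plan of varying
one index at a time and of lifting from $G/P$ to $G/B$. The iteration used there
for $G/P$ is replaced by the choice of a reduced subword.

The final section records that the same argument gives the closure relations for
the ambient strata of $G/P$.

\section{Preliminaries}\label{s:prelim}

\subsection{}
Our notation mostly agrees with \cite{Rie06}, and the facts in this section are
standard, see \cite[Chapter~8]{Spr}. Until Section~\ref{s:last}, varieties are
identified with their real points and carry the real topology.

Fix a pinning $(T,B^+,B^-,x_i,y_i;\,i\in I)$ of $G$, with simple roots $\alpha_i$
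and unipotent radicals $U^\pm\subset B^\pm$. Thus $x_i(t)$, $y_i(t)$,
$\alpha_i^\vee(t)$ and $\dot s_i$ are the images of
\[
\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad
\begin{pmatrix}t&0\\0&t\inv\end{pmatrix},\quad
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
under a homomorphism $SL_2\to G$. The Weyl group $W$ has simple reflections
$s_i$, length function $\ell$, Bruhat order $\le$ and longest element $w_0$. We
write $\dot w$ for a representative of $w$, and call a product $ab$ in $W$
\emph{reduced} if $\ell(ab)=\ell(a)+\ell(b)$.

Let $\cB$ be the variety of Borel subgroups, with the action $g\cdot B=gBg\inv$.
It is the disjoint union of the sets
\[
\cR_{v,w}=B^-\dot v\cdot B^+\cap B^+\dot w\cdot B^+,\qquad v\le w.
\]
The closure relations for the two Bruhat decompositions give
\begin{equation}\label{e:easy}
\overline{\cR_{v,w}}\subseteq\bigsqcup_{v\le v'\le w'\le w}\cR_{v',w'}.
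\end{equation}

\subsection{}\label{s:chart}
For $z\in W$ put
\[
N_z=\dot zU^-\dot z\inv,\qquad N_z^\pm=N_z\cap U^\pm,\qquad
\Omega_z=\dot zU^-\cdot B^+.
\]
The set $\Omega_z$ is open in $\cB$. The map $n\mapsto n\dot z\cdot B^+$ is an
isomorphism $N_z\to\Omega_z$, and it takes $N_z^+$ onto the Bruhat cell
$B^+\dot z\cdot B^+$. Multiplication $N_z^+\times N_z^-\to N_z$ is an isomorphism
of varieties.

\subsection{}\label{s:pos}
Write $B_1\pos{w}B_2$ if the pair $(B_1,B_2)$ is $G$-conjugate to
$(B^+,\dot w\cdot B^+)$. We need two rules for composing these relative
positions.
\begin{enumerate}
\item[(a)] Let $ab$ be reduced. Then $B_1\pos{ab}B_3$ if and only if
$B_1\pos{a}B_2\pos{b}B_3$ for some $B_2$. This $B_2$ is unique, and for fixed
$B_1$ it depends continuously on $B_3$.
\item[(b)] For any $a,b$, if $B_1\pos{a}B_2\pos{b}B_3$ and $B_1\pos{c}B_3$, then
$c$ is a reduced product $a'b'$ with $a'\le a$ and $b'\le b$.
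\end{enumerate}
To see (b), write a reduced word for $a$ followed by one for $b$. The inclusions
$B^+\dot wB^+\dot s_iB^+\subseteq B^+\dot wB^+\cup B^+\dot w\dot s_iB^+$ show that
some subword has product $c$. By the deletion property we may take this subword
to be reduced. Its two parts give $a'$ and $b'$.

\section{Total positivity for $U^-$ and $\cB$}

\subsection{}\label{s:U}
We assume the following results of Lusztig \cite[2.7, 2.8, 4.2]{Lus94}. For a
reduced expression $w=s_{i_1}\cdots s_{i_m}$ the map
\[
\R_{>0}^m\to U^-,\qquad (t_1,\dots,t_m)\mapsto y_{i_1}(t_1)\cdots y_{i_m}(t_m)
\]
is injective. Its image $U^-(w)$ depends only on $w$ and lies in $B^+\dot wB^+$.
The union $U^-_{\ge0}=\bigsqcup_{w}U^-(w)$ is closed in $U^-$.

Sending to zero the parameters outside a reduced subword for $z$, we get
\begin{equation}\label{e:U}
U^-(z)\subseteq\overline{U^-(w)}\qquad\text{for } z\le w.
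\end{equation}
In particular $U^-_{\ge0}$ is the closure of $U^-(w_0)$.

\subsection{}\label{s:component}
Following Lusztig, define
\[
\cB_{>0}=U^-(w_0)\cdot B^+,\qquad \cB_{\ge0}=\overline{\cB_{>0}},\qquad
\cR^{>0}_{v,w}=\cR_{v,w}\cap\cB_{\ge0}.
\]
As $y\mapsto y\cdot B^+$ identifies $U^-$ with the open set $\Omega_1$, we have
$\cB_{\ge0}\cap\Omega_1=U^-_{\ge0}\cdot B^+$. Hence
\begin{equation}\label{e:R1}
\cR^{>0}_{1,w}=U^-(w)\cdot B^+ .
\end{equation}
It follows, as in \cite[\S8]{Lus94}, that \emph{$\cB_{>0}$ is a connected
component of $\cR_{1,w_0}$}. Indeed it is connected, it is closed in
$\cR_{1,w_0}$ by \eqref{e:R1}, and it is open by invariance of domain, since
$\dim\cB=\ell(w_0)$.

\subsection{}\label{s:stable}
Let $T_{>0}$ be the identity component of $T$. \emph{The set $U^-(w)\cdot B^+$ is
mapped into itself by every $h\in T_{>0}$ and every $x_i(t)$ with $t>0$.} For
these elements can be moved to the right, until they are absorbed by $B^+$, using
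\begin{gather*}
h\,y_j(r)=y_j\big(r/\alpha_j(h)\big)\,h,\qquad
x_i(t)\,y_j(r)=y_j(r)\,x_i(t)\quad(j\ne i),\\
x_i(t)\,y_i(r)=y_i\Big(\frac r{1+tr}\Big)\,\alpha_i^\vee(1+tr)\,
x_i\Big(\frac t{1+tr}\Big),
\end{gather*}
and all parameters stay positive.

\subsection{}\label{s:sym}
Let $\theta$ be the involutive automorphism of $G$ which exchanges $x_i(t)$ with
$y_i(t)$ and inverts $T$. It exchanges $B^+$ with $B^-=\dot w_0\cdot B^+$ and acts
trivially on $W$. So it takes $\cR_{v,w}$ to $\cR_{ww_0,vw_0}$, and it changes a
relative position $w$ into $w_0ww_0$.

By \cite[Theorem~8.7]{Lus94}, $\theta$ preserves $\cB_{>0}$. Here is a quick
argument. By Section~\ref{s:stable}, $\cB_{\ge0}$ is stable under $T_{>0}$ and the
$x_i(t)$ with $t>0$. A suitable one-parameter subgroup of $T_{>0}$ contracts
$U^+\cdot B^-\supseteq\cB_{>0}$ to the point $B^-$, so $B^-\in\cB_{\ge0}$.
Therefore $\theta(\cB_{>0})=\theta(U^-(w_0))\cdot B^-$ lies in
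$\cB_{\ge0}\cap\cR_{1,w_0}=\cB_{>0}$, and equality holds since $\theta^2=1$.
Consequently $\theta$ preserves $\cB_{\ge 0}$, and
\begin{equation}\label{e:theta}
\theta(\cR^{>0}_{v,w})=\cR^{>0}_{ww_0,vw_0}.
\end{equation}

\section{Closure relations in $\cB_{\ge0}$}\label{s:B}

We treat the full flag variety first.

\begin{thm}[Rietsch]\label{t:B}
For $v\le w$ in $W$,
\[
\overline{\cR^{>0}_{v,w}}=\bigsqcup_{v\le v'\le w'\le w}\cR^{>0}_{v',w'}.
\]
\end{thm}

The proof uses two lemmas about the open sets $\Omega_z$.

\begin{lem}\label{l:chart}
We have $\cB_{>0}\subseteq\Omega_z$ for every $z\in W$.
\end{lem}

\begin{proof}
We show by induction on $\ell(z)$ that $U^-(zc)\cdot B^+\subseteq\Omega_z$
whenever $zc$ is reduced. The lemma is the case $c=z\inv w_0$. The claim is clear
for $z=1$. Otherwise write $z=s_iz'$ with $z'<z$. A point of $U^-(zc)\cdot B^+$
has the form $y_i(t)\cdot B$ with $t>0$ and $B\in U^-(z'c)\cdot B^+$. In $SL_2$
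one checks that
\[
y_i(t)=x_i(t\inv)\,\dot s_i\,\alpha_i^\vee(t)\,x_i(t\inv).
\]
By Section~\ref{s:stable} and induction,
$\alpha_i^\vee(t)x_i(t\inv)\cdot B\in\Omega_{z'}$. Hence
$y_i(t)\cdot B\in x_i(t\inv)\cdot\Omega_z$. This set is $\Omega_z$, because
$z\inv(\alpha_i)<0$ and so $x_i(t\inv)\in N_z$.
\end{proof}

\begin{lem}\label{l:star}
For each $z\in W$ there is a continuous map $\Omega_z\times\Omega_z\to\Omega_z$,
written $(B,C)\mapsto B*C$, with the following properties.
\begin{enumerate}
\item $B*C\in U^-\cdot B\,\cap\,U^+\cdot C$.
\item $B*C=B$ if $C=B$, or if $B$ and $C$ both lie in $B^+\dot z\cdot B^+$.
\item If $B$ and $C$ lie in $\cB_{\ge0}$, then so does $B*C$.
\end{enumerate}
\end{lem}

\begin{proof}
By Section~\ref{s:chart} there are unique $n_+\in N_z^+$ and $n_-\in N_z^-$ with
$C=n_+n_-\cdot B$, and they depend continuously on $(B,C)$. Set
\[
B*C:=n_-\cdot B=n_+\inv\cdot C .
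\]
Then (1) holds. In both cases of (2) we have $C\in N_z^+\cdot B$, so $n_-=1$.

By Lemma~\ref{l:chart} the map is defined on all of $\cB_{>0}\times\cB_{>0}$. The
image of this set is connected, lies in $\cR_{1,w_0}$ by (1), and contains
$\cB_{>0}$ by (2). Since $\cB_{>0}$ is a connected component of $\cR_{1,w_0}$, the
image equals $\cB_{>0}$. Now (3) follows by continuity.
\end{proof}

For example, let $G=SL_3$ and $z=s_1$. Then $\Omega_z$ consists of the flags
$\langle(p,1,q)\rangle\subset\langle(p,1,q),(1,0,-r)\rangle$, and $\cB_{>0}$ is
given by $p,q,r>0$. The flag $B*C$ takes the coordinate $p$ from $B$ and the
coordinates $q,r$ from $C$.

\begin{proof}[Proof of Theorem~\ref{t:B}]
Let $v\le z\le w$ and $B\in\cR^{>0}_{v,z}$. Pick any $C\in U^-(z)\cdot B^+$. Both
$B$ and $C$ lie in $B^+\dot z\cdot B^+\subseteq\Omega_z$. By \eqref{e:U}, $C$ is
the limit of a sequence $C_k\in U^-(w)\cdot B^+=\cR^{>0}_{1,w}$, which we may take
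inside the open set $\Omega_z$. By Lemma~\ref{l:star},
\[
B*C_k\in\cR^{>0}_{v,w}\qquad\text{and}\qquad B*C_k\longrightarrow B*C=B.
\]
So $\cR^{>0}_{v,z}\subseteq\overline{\cR^{>0}_{v,w}}$ whenever $v\le z\le w$.
Applying this to $ww_0\le zw_0\le vw_0$ and using \eqref{e:theta}, we also get
$\cR^{>0}_{z,w}\subseteq\overline{\cR^{>0}_{v,w}}$. For $v\le v'\le w'\le w$ the
two statements combine to give
\[
\cR^{>0}_{v',w'}\subseteq\overline{\cR^{>0}_{v',w}}\subseteq
\overline{\cR^{>0}_{v,w}}.
\]
The closure contains no other points, by \eqref{e:easy} and because $\cB_{\ge0}$
is closed.
\end{proof}

\section{Lusztig's strata in $\cP^J$}\label{s:strata}

Let $J\subseteq I$, and let $W_J$ be generated by the $s_j$ with $j\in J$. Denote
by $W^J$ and $W^J_{max}$ the sets of shortest and of longest representatives for
$W/W_J$. If $w\in W^J$, then $wa$ is reduced for all $a\in W_J$, and $a\mapsto wa$
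preserves the Bruhat order on $W_J$. If $x\in W^J_{max}$, then $w_0x\in W^J$, so
$b\mapsto xb\inv$ reverses the Bruhat order on $W_J$.

Let $\cP^J\cong G/P_J$ be the variety of conjugates of $P_J=B^+W_JB^+$, and let
$\pi:\cB\to\cP^J$ send $B$ to the conjugate containing it. Two Borel subgroups
have the same image exactly when their relative position is in $W_J$. By the
Bruhat decompositions of $\cP^J$, each $P\in\cP^J$ contains Borel subgroups $B_L$
and $B_R$ with
\[
B^+\pos{w}B_L\pos{u}B_R\pos{x\inv w_0}B^-,\qquad
(x,u,w)\in W^J_{max}\times W_J\times W^J.
\]
Any Borel subgroup $B\subseteq P$ satisfies $B_L\pos{a}B\pos{b}B_R$ for some
$a,b\in W_J$, and Section~\ref{s:pos}(a) shows that
\begin{equation}\label{e:fibre}
B_L\pos{a}B\pos{b}B_R\quad\Longrightarrow\quad B\in\cR_{xb\inv,\,wa}.
\end{equation}
In particular $B_L$, $B_R$ and $(x,u,w)$ are determined by $P$. Lusztig's stratum
$\cP^J_{x,u,w}$, introduced in \cite{Lus98}, is the set of all $P$ with the triple
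$(x,u,w)$. Since $B_R\in\cR_{x,wu}$, the triple belongs to
\[
Q^J=\{(x,u,w)\in W^J_{max}\times W_J\times W^J\mid x\le wu\}.
\]
By \eqref{e:fibre}, $B_L$ lies in $\cR_{xu\inv,w}$, and it is the only Borel
subgroup of $P$ whose Bruhat cell is indexed by an element of $W^J$. As $xu\inv$
determines $x$ and $u$, we obtain
\begin{equation}\label{e:proj}
\cP^J_{x,u,w}=\pi(\cR_{xu\inv,w}).
\end{equation}

\begin{defn}[{\cite[Definition~5.1]{Rie06}}]\label{d:order}
For two triples in $Q^J$, write $(x',u',w')\le(x,u,w)$ if $u'$ is a reduced
product $u_1'u_2'$ of elements of $W_J$ for which
\begin{equation}\label{e:order}
xu\inv\le x'{u_2'}\inv\le w'u_1'\le w.
\end{equation}
\end{defn}

\section{Closure relations in $\cP^J_{\ge0}$}\label{s:P}

The totally nonnegative part of $\cP^J$ and its cells are
\[
\cP^J_{\ge0}=\pi(\cB_{\ge0}),\qquad
\cP^J_{x,u,w;>0}=\cP^J_{x,u,w}\cap\cP^J_{\ge0}.
\]
We can now state the theorem in general.

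\begin{thm}[Rietsch]\label{t:P}
For $(x,u,w)\in Q^J$,
\[
\overline{\cP^J_{x,u,w;>0}}=
\bigsqcup_{(x',u',w')\le(x,u,w)}\cP^J_{x',u',w';>0}.
\]
\end{thm}

We need to find totally nonnegative Borel subgroups in a given
$P\in\cP^J_{\ge0}$. The first lemma below is from \cite[Lemma~3]{Rie99}. As there,
we prove it by reducing to $\cR^{>0}_{1,w}$.

\begin{lem}\label{l:red}
Let $B\in\cB_{\ge0}$ and let $ab$ be reduced. If $B^+\pos{a}B'\pos{b}B$ or
$B^-\pos{a}B'\pos{b}B$, then $B'\in\cB_{\ge0}$.
\end{lem}

\begin{proof}
Using $\theta$ we may assume that we are in the first case. If
$B\in\cR^{>0}_{1,ab}$, then $B=yy'\cdot B^+$ with $y\in U^-(a)$ and
$y'\in U^-(b)$, and so $B'=y\cdot B^+\in\cB_{\ge0}$. In general $B$ is a limit of
points of $\cR^{>0}_{1,ab}$ by Theorem~\ref{t:B}, and $B'$ depends continuously
on $B$.
\end{proof}

\begin{lem}\label{l:lift}
Let $P\in\cP^J_{x,u,w;>0}$ and let $u=ab$ be a reduced product in $W_J$. Then
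$P\in\pi(\cR^{>0}_{xb\inv,wa})$. In particular $xb\inv\le wa$.
\end{lem}

\begin{proof}
Write $P=\pi(B_0)$ with $B_0\in\cB_{\ge0}$, and let $B\subseteq P$ be given by
$B_L\pos{a}B\pos{b}B_R$. For some $c\in W_J$ we have
\[
B^-\pos{w_0x}B_R\pos{c}B_0\qquad\text{and}\qquad B^+\pos{wa}B\pos{b}B_R,
\]
and the products $(w_0x)c$ and $(wa)b$ are reduced. Lemma~\ref{l:red} gives first
$B_R\in\cB_{\ge0}$ and then $B\in\cB_{\ge0}$. So $B\in\cR^{>0}_{xb\inv,wa}$ by
\eqref{e:fibre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:P}]
By \eqref{e:proj} and Lemma~\ref{l:lift} with $a=1$, we have
$\cP^J_{x,u,w;>0}=\pi(\cR^{>0}_{xu\inv,w})$. The map $\pi$ commutes with closure
because $\cB$ is compact. So Theorem~\ref{t:B} gives
\begin{equation}\label{e:union}
\overline{\cP^J_{x,u,w;>0}}=\bigcup_{xu\inv\le v\le z\le w}\pi(\cR^{>0}_{v,z})
\ \subseteq\ \cP^J_{\ge0}.
\end{equation}
Let $P\in\cP^J_{x',u',w';>0}$, with associated Borel subgroups $B_L$ and $B_R$. We
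must show that $P$ lies in this union if and only if $(x',u',w')\le(x,u,w)$.

If \eqref{e:order} holds for a reduced product $u'=u_1'u_2'$, then
Lemma~\ref{l:lift} puts $P$ in the term with $v=x'{u_2'}\inv$ and $z=w'u_1'$.

Conversely, let $P=\pi(B)$ with $B\in\cR^{>0}_{v,z}$ and
$xu\inv\le v\le z\le w$. Define $a,b\in W_J$ by $B_L\pos{a}B\pos{b}B_R$, so that
$v=x'b\inv$ and $z=w'a$ by \eqref{e:fibre}. By Section~\ref{s:pos}(b), $u'$ is a
reduced product $u_1'u_2'$ with $u_1'\le a$ and $u_2'\le b$. Both factors lie in
$W_J$, and
\[
xu\inv\le x'b\inv\le x'{u_2'}\inv\le w'u_1'\le w'a\le w,
\]
where the middle inequality comes from Lemma~\ref{l:lift}. This proves
\eqref{e:order}.
\end{proof}

\section{Closure relations for the strata}\label{s:last}

In this section the ground field is either $\R$, with the real topology, or an
algebraically closed field, with the Zariski topology. The operation $*$ also
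yields the following result, which is \cite[Propositions~7.1 and~7.2]{Rie06}.

\begin{prop}
For $v\le w$ in $W$, and for $(x,u,w)\in Q^J$ respectively,
\[
\overline{\cR_{v,w}}=\bigsqcup_{v\le v'\le w'\le w}\cR_{v',w'},\qquad
\overline{\cP^J_{x,u,w}}=\bigsqcup_{(x',u',w')\le(x,u,w)}\cP^J_{x',u',w'}.
\]
\end{prop}

\begin{proof}
Over either kind of field, $*$ is a morphism satisfying (1) and (2) of
Lemma~\ref{l:star}. Let $v\le z\le w$ and $B\in\cR_{v,z}$. Then $B$ lies in the
closure of $\Omega_z\cap B^+\dot w\cdot B^+$. The map $C\mapsto B*C$ sends this
set into $\cR_{v,w}$ and fixes $B$. Hence $B\in\overline{\cR_{v,w}}$, and the
first formula follows as before from the symmetry $\theta$ and \eqref{e:easy}.

Lemma~\ref{l:lift} with the positivity conditions removed is immediate from
Section~\ref{s:pos}(a) and \eqref{e:fibre}. Since $\pi$ is a closed map, the proof
of Theorem~\ref{t:P} now derives the second formula from the first.
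\end{proof}

\end{document}
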